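\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\ip}[2]{\langle #1\mid #2\rangle}
\DeclareMathOperator{\divx}{div}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{A short proof of continuous differentiability for very singular elliptic equations involving the one-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tsubouchi proved that weak solutions of an anisotropic one-Laplace equation, perturbed by an operator of $p$-Laplace type with $1<p<\infty$, are continuously differentiable when the force term is in $L^q$ with $q>n$. We give a short proof of this theorem. It rests on one density estimate for the level sets of a directional derivative. This estimate yields the local Lipschitz bound and, together with the linear weak Harnack inequality, the continuity of the gradient. No distinction between degenerate and non-degenerate regimes is made, and no perturbation argument is needed.
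\end{abstract}

\section{Introduction}

The subject of this note is the interior regularity of solutions to
\begin{equation}\label{eq:model}
-b\divx\left(\frac{\nabla u}{|\nabla u|}\right)-\divx\left(|\nabla u|^{p-2}\nabla u\right)=f\quad\text{in }\Omega,
\end{equation}
where $b>0$, $1<p<\infty$, and $\Omega\subset\R^n$ is a bounded Lipschitz domain with $n\ge2$. Equation \eqref{eq:model} governs Bingham flow in a pipe when $p=2$ \cite{DL}, and it arises in a model of crystal surfaces when $p=3$ \cite{Spohn}. Its energy density is $b|z|+|z|^p/p$. The ratio of the extreme eigenvalues of the Hessian of this density is of order $|z|^{1-p}$ for small $z$. Therefore the $C^{1,\alpha}$ theory of the $p$-Laplacian \cite{DiB83,Tolksdorf} does not apply near the facet $\{\nabla u=0\}$.

Giga and Tsubouchi \cite{GigaT} showed that convex solutions are nevertheless of class $C^1$. Tsubouchi \cite{T} removed the convexity assumption and treated the anisotropic equation
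\begin{equation}\label{eq:main}
-\divx\left(\nabla E(\nabla u)\right)=f\quad\text{in }\Omega,
\end{equation}
in which $E$ is the sum of a one-homogeneous density and a density of $p$-growth. We give a simpler proof of the main theorem of \cite{T}.

\subsection{Main result and strategy}

For the model equation the statement is as follows. The general form is Theorem \ref{thm:main}.

\begin{theorem}\label{thm:model}
If $f\in L^q(\Omega)$ with $n<q\le\infty$, then every weak solution of \eqref{eq:model} belongs to $C^1(\Omega)$.
\end{theorem}

After a regularization we may assume that $u$ is smooth. Fix a unit vector $e$ and put $v=\partial_eu$. The differentiated equation reads
\[
-\divx(A\nabla v)=\partial_ef,\qquad A=\nabla^2E(\nabla u).
\]
There is no uniform control of $A$ near the facet. However, $A\nabla v$ is the derivative $\partial_e\sigma$ of the flux $\sigma=\nabla E(\nabla u)$, and $\sigma$ is bounded wherever $\nabla u$ is. A second integration by parts therefore removes $A$ from the right-hand side of the Caccioppoli inequality. De Giorgi's iteration then shows that if $v$ lies beyond an interval of levels at the centre of a ball, and $A$ is bounded below on those levels, then $v$ passes the first level on a fixed fraction of the ball (Lemma \ref{lem:density}).

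We use this lemma twice. At a point where $|\nabla u|$ is nearly maximal, it bounds $|\nabla u|$ by its $L^p$ norm. At an arbitrary point $y$, with $k=v(y)_++2\delta$, it shows that $\{v<k\}$ fills a fixed fraction of \emph{every} small ball centred at $y$. The function $(v-k)_+^2$ is a subsolution of a uniformly elliptic equation and vanishes on this set, so it decays like a power of $|x-y|$. Hence
\[
v(x)_+\le v(y)_++2\delta+C_\delta|x-y|^{\alpha_\delta}.
\]
Since $x$, $y$, $e$ and $\delta$ are arbitrary, $\nabla u$ is continuous.

\subsection{Comparison with previous results}

The proof in \cite{T} starts from the Lipschitz bound of \cite{TLip} and follows the scheme that B\"ogelein, Duzaar, Giova and Passarelli di Napoli \cite{BDGP} developed for very degenerate systems. At each scale there are two regimes. Either the supremum of a truncated gradient decreases, or the gradient is close to its maximal length on most of the ball. The second regime is handled by higher integrability, freezing of coefficients and a Campanato iteration. For the parabolic version, where the H\"older condition on $\nabla^2E$ is relaxed, see \cite{Tpar}.

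The closest arguments for scalar equations concern Lipschitz solutions with a larger degeneracy set. After the planar result of Santambrogio and Vespri \cite{SV}, Colombo and Figalli \cite{CF} proved continuity of the gradient outside that set in all dimensions. See also Mooney \cite{M1,M2} for $f=0$, where the case of one degenerate point is included. These higher-dimensional proofs use truncated directional derivatives as subsolutions, and treat the second regime by a small perturbation theorem such as Savin's \cite{Savin}. Strunk \cite{Strunk} uses the same kind of subsolution as we do, namely $(\partial_eu-k)_+^2$. In the second regime he derives a pointwise lower bound on the gradient from the measure information, and then applies linear estimates.

The ingredients of our proof are thus known. In particular, Lemma \ref{lem:density} is a variant of the De Giorgi-type lemma that gives such lower bounds in the theory of the $p$-Laplacian, and the second integration by parts is borrowed from that theory; see \cite{DiB83}, \cite[Chapter IX]{DiB93} and \cite{KM}. The decay argument is the classical one for boundary H\"older estimates \cite[Section 8.10]{GT}. The simplification comes from tying the levels to the value of $v$ at one point rather than to the supremum of $|\nabla u|$. The second regime then never occurs, each direction is treated on its own, and the same lemma supplies the Lipschitz bound.

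\subsection{Notation and the general result}

We write $\ip{\cdot}{\cdot}$ for the Euclidean inner product, $t_+=\max\{t,0\}$, and $|S|$ for the Lebesgue measure of $S$. Inequalities between symmetric matrices are meant in the sense of quadratic forms.

Throughout, $E\colon\R^n\to\R$ is convex and belongs to $C^2(\R^n\setminus\{0\})$. We assume that there are constants $0<\lambda\le\Lambda$ such that
\begin{equation}\label{eq:H}
\begin{cases}
\nabla^2E(z)\text{ is positive definite}&\text{for }z\ne0,\\
\lambda|z|^{p-2}\id\le\nabla^2E(z)\le\Lambda|z|^{p-2}\id&\text{for }|z|\ge1.
\end{cases}
\end{equation}

\begin{definition}\label{def:weak}
Let $f\in L^q(\Omega)$ with $n<q\le\infty$. We call $u\in W^{1,p}(\Omega)$ a \emph{weak solution} of \eqref{eq:main} if there is $X\in L^{p'}(\Omega;\R^n)$ such that $X(x)$ lies in the subdifferential $\partial E(\nabla u(x))$ for a.e.\ $x$, and
\[
\int_\Omega\ip{X}{\nabla\phi}\dx=\int_\Omega f\phi\dx\quad\text{for all }\phi\in W^{1,p}_0(\Omega).
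\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $1<p<\infty$, let $E$ be as above, and let $f\in L^q(\Omega)$ with $n<q\le\infty$. Then every weak solution of \eqref{eq:main} belongs to $C^1(\Omega)$.
\end{theorem}

This contains the general $C^1$-regularity theorem of \cite{T}, and hence Theorem \ref{thm:model}. Indeed, in \cite{T} one has $E=E_1+E_p$ with both terms convex and of class $C^{2,\beta_0}_{\mathrm{loc}}$ away from the origin. The term $E_1$ is positively one-homogeneous, while $E_p\in C^1(\R^n)$ satisfies $\lambda_0|z|^{p-2}\id\le\nabla^2E_p(z)\le\Lambda_0|z|^{p-2}\id$ for $z\neq0$. Homogeneity gives $0\le\nabla^2E_1(z)\le C|z|^{-1}\id$, and $|z|^{-1}\le|z|^{p-2}$ for $|z|\ge1$. So \eqref{eq:H} holds. A weak solution in the sense of \cite{T} comes with a bounded field $Z\in\partial E_1(\nabla u)$, and it satisfies Definition \ref{def:weak} with $X=Z+\nabla E_p(\nabla u)$.

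Since $\Omega$ is bounded, we assume from now on that $q<\infty$, and we put $\beta=1-n/q\in(0,1)$.

\subsection{Outline of the paper}

Section \ref{sec:approx} reduces Theorem \ref{thm:main} to an a priori estimate for smooth solutions, Theorem \ref{thm:apriori}. Section \ref{sec:apriori} proves that estimate. From regularity theory we quote only the two textbook facts in Section \ref{sec:prelim}, both of which concern uniformly elliptic equations.

\section{Approximation and the proof of Theorem \ref{thm:main}}\label{sec:approx}

\subsection{Preliminaries}\label{sec:prelim}

The first fact is used only qualitatively, to justify differentiating the regularized equation.

\medskip\noindent
\textbf{(A) Smoothness for non-degenerate equations} (\cite[Chapters 4--5]{LU}; see also \cite{Giusti}).
\emph{Let $H\in C^\infty(\R^n)$ satisfy $c(1+|z|)^{p-2}\id\le\nabla^2H(z)\le c^{-1}(1+|z|)^{p-2}\id$ on $\R^n$ for some $c>0$, and let $g\in C_c^\infty(\Omega)$. Then every weak solution $w\in W^{1,p}(\Omega)$ of $-\divx(\nabla H(\nabla w))=g$ belongs to $C^\infty(\Omega)$.}

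\medskip\noindent
\textbf{(B) Weak Harnack inequality} (\cite[Theorem 8.18]{GT}).
\emph{Let $\mathcal A$ be a measurable symmetric matrix field on a ball $B_{4r}$ with $\gamma\,\id\le\mathcal A\le\gamma^{-1}\id$, where $\gamma>0$. Let $G\in L^q(B_{4r};\R^n)$ and $g\in L^{q/2}(B_{4r})$. Suppose that $0\le h\in W^{1,2}(B_{4r})$ satisfies
\[
\int\ip{\mathcal A\nabla h}{\nabla\phi}\dx\ge\int\left(\ip{G}{\nabla\phi}+g\phi\right)\dx\quad\text{for all }0\le\phi\in C^1_c(B_{4r}).
\]
Then, on concentric balls,}
\[
r^{-n}\int_{B_{2r}}h\dx\le C(n,q,\gamma)\left(\essinf_{B_r}h+r^\beta\|G\|_{L^q}+r^{2\beta}\|g\|_{L^{q/2}}\right).
\]

\subsection{Regularized problems and their convergence}

We mollify the density, as in \cite{T}. Fix an even function $0\le j\in C_c^\infty(B_1(0))$ with integral one. For $0<\eps\le1/2$ let $j_\eps=\eps^{-n}j(\cdot/\eps)$ and $E_\eps=j_\eps*E$. Then $E_\eps$ is smooth and convex, and $E_\eps\to E$ pointwise as $\eps\to0$.

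\begin{lemma}\label{lem:moll}
There is $C>0$, independent of $\eps$, such that for all $z\in\R^n$
\begin{equation}\label{eq:growth}
C^{-1}|z|^p-C\le E(z)\le E_\eps(z)\le C(1+|z|^p),\qquad|\nabla E_\eps(z)|\le C(1+|z|)^{p-1}.
\end{equation}
For each $\delta\in(0,1]$ there is $c_\delta>0$, independent of $\eps$, such that
\begin{equation}\label{eq:ell}
c_\delta|z|^{p-2}\id\le\nabla^2E_\eps(z)\le c_\delta^{-1}|z|^{p-2}\id\quad\text{whenever }|z|\ge\delta\ge2\eps.
\end{equation}
Finally, each $E_\eps$ satisfies the hypothesis on $H$ in {\rm(A)}, with $c$ depending on $\eps$.
\end{lemma}

\begin{proof}
The convex function $E$ is Lipschitz on the unit ball. Integrating \eqref{eq:H} along rays gives $|\nabla E(z)|\le C(1+|z|)^{p-1}$ and $C^{-1}|z|^p-C\le E(z)\le C(1+|z|^p)$. The upper bounds survive mollification, and $E\le E_\eps$ by Jensen's inequality. This proves \eqref{eq:growth}.

By continuity, the second line of \eqref{eq:H} extends to $|z|\ge\delta/2$ with constants depending on $\delta$. If $|z|\ge\delta\ge2\eps$, then $\nabla^2E_\eps(z)$ is an average of $\nabla^2E$ over points $\zeta$ with $|z|/2\le|\zeta|\le2|z|$. This gives \eqref{eq:ell}.

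The distributional Hessian of $E$ is a positive semidefinite matrix-valued measure, and it has a positive definite density away from the origin. So $\nabla^2E_\eps$ is positive definite everywhere. The last assertion follows from compactness for $|z|\le1$, and from \eqref{eq:ell} with $\delta=1$ for $|z|\ge1$.
\end{proof}

Choose $f_\eps\in C_c^\infty(\Omega)$, bounded in $L^q(\Omega)$, with $f_\eps\to f$ in $L^q(\Omega)$.

\begin{proposition}\label{prop:conv}
Let $u$ be a weak solution of \eqref{eq:main}. There are solutions $u_\eps\in C^\infty(\Omega)\cap W^{1,p}(\Omega)$ of
\begin{equation}\label{eq:reg}
-\divx\left(\nabla E_\eps(\nabla u_\eps)\right)=f_\eps\quad\text{in }\Omega
\end{equation}
such that $u_{\eps_i}\rightharpoonup u$ weakly in $W^{1,p}(\Omega)$ for some sequence $\eps_i\to0$.
\end{proposition}

\begin{proof}
Since $q'<n/(n-1)$, the space $W^{1,p}(\Omega)$ embeds in $L^{q'}(\Omega)$. On $u+W_0^{1,p}(\Omega)$ consider
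\[
\mathcal F(w)=\int_\Omega\left(E(\nabla w)-fw\right)\dx,\qquad
\mathcal F_\eps(w)=\int_\Omega\left(E_\eps(\nabla w)-f_\eps w\right)\dx.
\]
Integrating $E(\nabla w)\ge E(\nabla u)+\ip{X}{\nabla(w-u)}$ shows that $u$ minimizes $\mathcal F$. It is the only minimizer, because $E$ is strictly convex by \eqref{eq:H}.

By \eqref{eq:growth} and Poincar\'e's inequality, the convex functionals $\mathcal F_\eps$ are coercive, uniformly in $\eps$. Let $u_\eps$ be a minimizer of $\mathcal F_\eps$. It solves \eqref{eq:reg} weakly and is smooth by (A). Moreover,
\[
\int_\Omega\left(E(\nabla u_\eps)-f_\eps u_\eps\right)\dx\le\mathcal F_\eps(u_\eps)\le\mathcal F_\eps(u)\longrightarrow\mathcal F(u)
\]
by \eqref{eq:growth} and dominated convergence. So some sequence $u_{\eps_i}$ converges weakly to a function $\tilde u\in u+W_0^{1,p}(\Omega)$. Weak lower semicontinuity and the strong convergence of $f_\eps$ give $\mathcal F(\tilde u)\le\mathcal F(u)$. Hence $\tilde u=u$.
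\end{proof}

\subsection{Proof of the main theorem}

The following estimate is proved in Section \ref{sec:apriori}.

\begin{theorem}\label{thm:apriori}
Let $0<\eps\le1/2$, and let $u_\eps\in C^\infty(\Omega)$ solve \eqref{eq:reg} with $\|f_\eps\|_{L^q(\Omega)}\le F$ and $\|\nabla u_\eps\|_{L^p(\Omega)}\le L$. Let $B_{4R}(x_*)\Subset\Omega$ with $R\le1/2$. Then
\begin{equation}\label{eq:lip}
|\nabla u_\eps|\le M\quad\text{in }B_{3R}(x_*),
\end{equation}
where $M$ depends only on the data $n,p,q,E,F,L,R$. For every $\delta\in(0,1]$ there are $C_\delta>0$ and $\alpha\in(0,1)$, depending only on $\delta$ and the data, such that if $\eps\le\delta/2$, then
\begin{equation}\label{eq:mod}
|\nabla u_\eps(x)-\nabla u_\eps(y)|\le4\delta+C_\delta|x-y|^\alpha\quad\text{for all }x,y\in B_R(x_*).
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $x_*\in\Omega$ and $R\le1/2$ with $B_{4R}(x_*)\Subset\Omega$. The sequence $u_{\eps_i}$ of Proposition \ref{prop:conv} satisfies the hypotheses of Theorem \ref{thm:apriori} with $F$ and $L$ independent of $i$. Its gradients are uniformly bounded on $B_R(x_*)$ by \eqref{eq:lip}. They are also uniformly equicontinuous there: for each $\delta$, all but finitely many satisfy \eqref{eq:mod}, and the others are smooth on the closed ball. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly on $B_R(x_*)$. The limit is continuous and equals the weak limit $\nabla u$. Thus $u\in C^1(B_R(x_*))$.
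\end{proof}

\section{A priori estimates}\label{sec:apriori}

\subsection{A density estimate}

If $\sigma$ is a smooth vector field with $-\divx\sigma=g$, and $e$ is a unit vector, then $-\divx\partial_e\sigma=\partial_eg$. Hence
\begin{equation}\label{eq:diff}
\int\ip{\partial_e\sigma}{\nabla\phi}\dx=-\int g\,\partial_e\phi\dx
\end{equation}
for all compactly supported Lipschitz functions $\phi$. The next lemma uses no other equation. In particular, it requires no upper bound on any coefficient matrix.

\begin{lemma}\label{lem:density}
Let a function $v$ and a vector field $\sigma$ be smooth on $\overline{B_r(x_0)}$, and put $g=-\divx\sigma$. Let $|e|=1$, $s<t$ and $\gamma,K>0$. Assume that
\begin{gather}
\ip{\partial_e\sigma}{\nabla v}\ge\gamma|\nabla v|^2\quad\text{on }B_r(x_0)\cap\{s<v<t\},\label{eq:h1}\\
\sup_{B_r(x_0)}|\sigma|+r^\beta\|g\|_{L^q(B_r(x_0))}\le K\gamma(t-s).\label{eq:h2}
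\end{gather}
If $v(x_0)>t$, then
\[
|B_r(x_0)\cap\{v>s\}|\ge\nu r^n,\qquad\text{where }\nu=\nu(n,q,K)>0.
\]
\end{lemma}

\begin{proof}
Replacing $v$ and $\sigma$ by
\[
\frac{v(x_0+rx)-s}{t-s}\qquad\text{and}\qquad\frac{\sigma(x_0+rx)}{\gamma(t-s)},
\]
we may assume that $x_0=0$, $s=0$ and $r=t=\gamma=1$. Constants in this proof depend only on $n,q,K$.

Fix $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$. For $0\le k<l\le1$ put
\[
w=\min\{(v-k)_+,\,l-k\},\qquad S=B_1\cap\{v>k\}.
\]
Then $0\le w\le1$ and $w=0$ outside $S$. Almost everywhere, $\nabla w$ equals $\nabla v$ on $\{k<v<l\}$ and vanishes elsewhere. We use \eqref{eq:h1}, then \eqref{eq:diff} with $\phi=\eta^2w$, and integrate the remaining term by parts:
\begin{align*}
\int\eta^2|\nabla w|^2\dx
&\le\int\ip{\partial_e\sigma}{\nabla(\eta^2w)}\dx-\int\ip{\partial_e\sigma}{w\nabla(\eta^2)}\dx\\
&=-\int g\,\partial_e(\eta^2w)\dx+\int\ip{\sigma}{\partial_e(w\nabla(\eta^2))}\dx\\
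&\le C\int_S(1+|g|)(\eta|\nabla w|+1)\dx.
\end{align*}
The inequalities of Young and H\"older, together with \eqref{eq:h2}, give
\[
\int\eta^2|\nabla w|^2\dx\le C\int_S(1+|g|)^2\dx\le C|S|^{1-2/q}.
\]
By the Sobolev inequality in $W_0^{1,1}(B_1)$ and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:step}
(l-k)\,|B_{1/2}\cap\{v>l\}|^{1-1/n}\le\|\eta w\|_{L^{n/(n-1)}}\le C\int_S(\eta|\nabla w|+1)\dx\le C|S|^{1-1/q}.
\end{equation}

Since $\beta>0$, the pair $v(2^{-i}x)$, $\sigma(2^{-i}x)$ satisfies the same normalized hypotheses for every integer $i\ge0$. Apply \eqref{eq:step} to it with $k=1-2^{-i}$ and $l=1-2^{-i-1}$. For
\[
Y_i=\left|\{x\in B_1\mid v(2^{-i}x)>1-2^{-i}\}\right|
\]
we obtain
\[
Y_{i+1}\le C_14^iY_i^{1+\theta},\qquad\text{where }1+\theta=\frac{1-1/q}{1-1/n}>1.
\]
Put $\nu=C_1^{-1/\theta}4^{-1/\theta^2}$. If $Y_0\le\nu$, induction gives $Y_i\le4^{-i/\theta}\nu\to0$. But $v$ is continuous and $v(0)>1$, so $Y_i=|B_1|$ for large $i$. Hence $Y_0>\nu$, as claimed.
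\end{proof}

From now on we work under the hypotheses of Theorem \ref{thm:apriori} and write $u,f$ for $u_\eps,f_\eps$. For a unit vector $e$ we set
\[
v=\partial_eu,\qquad\sigma=\nabla E_\eps(\nabla u),\qquad A=\nabla^2E_\eps(\nabla u).
\]
Then
\begin{equation}\label{eq:chain}
-\divx\sigma=f,\qquad\partial_e\sigma=A\nabla v,\qquad|v|\le|\nabla u|.
\end{equation}
In particular, \eqref{eq:h1} holds if $A\ge\gamma\,\id$ on $B_r(x_0)\cap\{s<v<t\}$.

\subsection{The Lipschitz bound}

\begin{proof}[Proof of \eqref{eq:lip}]
We use the standard device of a weighted maximum. Constants here depend only on the data. Let $d(x)=4R-|x-x_*|$, let $x_0$ maximize $d^{n/p}|\nabla u|$ over $\overline{B_{4R}(x_*)}$, and put $m=|\nabla u(x_0)|$. Since $d\ge R$ on $B_{3R}(x_*)$, it suffices to show that $d(x_0)^{n/p}m\le C$. We may assume that $m\ge4$ and $r:=d(x_0)/2>0$. Note that $r\le1$.

On $B_r(x_0)$ we have $d\ge r$, so $|\nabla u|\le2^{n/p}m$ by the choice of $x_0$. Take
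\[
e=\nabla u(x_0)/m,\qquad s=m/4,\qquad t=m/2,
\]
so that $v(x_0)=m>t$. On $B_r(x_0)\cap\{v>s\}$ we have $1\le m/4\le|\nabla u|\le2^{n/p}m$. Thus \eqref{eq:ell} with $\delta=1$ gives \eqref{eq:h1} with $\gamma=cm^{p-2}$. By \eqref{eq:growth},
\[
\sup_{B_r(x_0)}|\sigma|+r^\beta\|f\|_{L^q(B_r(x_0))}\le Cm^{p-1}+F\le K\gamma(t-s),
\]
with $K$ depending only on the data. Lemma \ref{lem:density} now yields
\[
\nu r^n(m/4)^p\le\int_{B_r(x_0)\cap\{v>s\}}|\nabla u|^p\dx\le L^p,
\]
which is the required bound.
\end{proof}

\subsection{The continuity estimate}

\begin{proof}[Proof of \eqref{eq:mod}]
Constants here depend only on $\delta$ and the data. By \eqref{eq:ell} and \eqref{eq:lip}, there is $\gamma\in(0,1]$ such that
\begin{equation}\label{eq:unif}
\gamma\,\id\le A\le\gamma^{-1}\id\quad\text{on }B_{3R}(x_*)\cap\{|\nabla u|\ge\delta\}.
\end{equation}
Fix a unit vector $e$ and a point $y\in B_R(x_*)$, and put
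\[
k=v(y)_++2\delta.
\]
Write $B_r=B_r(y)$ for $0<r\le2R$. These balls lie in $B_{3R}(x_*)$.

\medskip\noindent
\emph{Step 1: the set $\{v<k\}$ has positive density at every scale.}
Apply Lemma \ref{lem:density} on $B_r$ to the function $-v$, the field $\sigma$ and the direction $-e$, with $s=-k$ and $t=\delta-k$. Where $s<-v<t$ we have $v>k-\delta\ge\delta$, so \eqref{eq:h1} follows from \eqref{eq:chain} and \eqref{eq:unif}. Condition \eqref{eq:h2} holds with $K=(C(1+M)^{p-1}+F)/(\gamma\delta)$. Finally, $-v(y)\ge2\delta-k>t$. Therefore
\begin{equation}\label{eq:dens}
|B_r\cap\{v<k\}|\ge\nu r^n\quad\text{for all }0<r\le2R.
\end{equation}

\medskip\noindent
\emph{Step 2: the function $U=(v-k)_+^2$ decays at $y$.}
Let $\mathcal A=A$ on $\{v>k\}$ and $\mathcal A=\id$ elsewhere. By \eqref{eq:unif}, $\gamma\,\id\le\mathcal A\le\gamma^{-1}\id$ in $B_{2R}$. For $0\le\phi\in C_c^1(B_{2R})$, testing \eqref{eq:diff} with $2(v-k)_+\phi$ and using Young's inequality gives
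\begin{align*}
\int\ip{\mathcal A\nabla U}{\nabla\phi}\dx
&=-2\int f(v-k)_+\partial_e\phi\dx-2\int_{\{v>k\}}\left(\ip{A\nabla v}{\nabla v}+f\partial_ev\right)\phi\dx\\
&\le-2\int f(v-k)_+\partial_e\phi\dx+\frac1{2\gamma}\int f^2\phi\dx.
\end{align*}
Put $\omega(r)=\sup_{B_r}U\le M^2$. For $4r\le2R$, the function $h=\omega(4r)-U$ satisfies the hypotheses of (B) on $B_{4r}$ with
\[
G=2f(v-k)_+e,\qquad g=-f^2/(2\gamma).
\]
Here $\|G\|_{L^q}\le2MF$ and $\|g\|_{L^{q/2}}\le F^2/(2\gamma)$. Since $h=\omega(4r)$ on $\{v<k\}$, we deduce from \eqref{eq:dens} and (B) that
\[
\nu\,\omega(4r)\le r^{-n}\int_{B_{2r}}h\dx\le C\left(\omega(4r)-\omega(r)+r^\beta\right).
\]
Enlarge $C$ so that $\kappa:=1-\nu/C$ lies in $(4^{-\beta},1)$. Then $\omega(r)\le\kappa\,\omega(4r)+r^\beta$. Since $2R\le1$, iteration gives
\[
\omega(4^{-i}\cdot2R)\le\kappa^i\Bigl(M^2+\sum_{l=1}^{\infty}(4^{-\beta}/\kappa)^l\Bigr)=C\kappa^i\quad\text{for }i=0,1,2,\dots.
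\]
Define $\alpha\in(0,\beta/2)$ by $4^{-2\alpha}=\kappa$. Then $U(x)\le C|x-y|^{2\alpha}$ on $B_{2R}(y)$, and this ball contains $B_R(x_*)$. Since $v_+\le k+\sqrt U$, we have proved that
\begin{equation}\label{eq:one}
(\partial_eu(x))_+-(\partial_eu(y))_+\le2\delta+C|x-y|^\alpha
\end{equation}
for all $x,y\in B_R(x_*)$ and all unit vectors $e$.

\medskip\noindent
\emph{Step 3: symmetrization.}
Add \eqref{eq:one} to the same inequality with $(e,x,y)$ replaced by $(-e,y,x)$. Since $\partial_eu=(\partial_eu)_+-(\partial_{-e}u)_+$, the result is
\[
\ip{\nabla u(x)-\nabla u(y)}{e}\le4\delta+2C|x-y|^\alpha.
\]
Taking the supremum over $e$ gives \eqref{eq:mod}. This completes the proof of Theorem \ref{thm:apriori}, and with it that of Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
In \cite{T}, continuity of $\nabla u$ is deduced from local H\"older continuity of the truncated gradients $(|\nabla u|-\delta)_+\nabla u/|\nabla u|$. Here that property can be recovered afterwards. Near a point where $\nabla u\ne0$, the uniformly convergent subsequence of $\nabla u_{\eps_i}$ is eventually bounded away from zero on a fixed ball. The equation for $\partial_eu_{\eps_i}$ is uniformly elliptic on that ball, so the De Giorgi--Nash estimate \cite[Theorem 8.24]{GT} applies with constants independent of $i$. Thus $\nabla u$ is H\"older continuous near every point outside the facet, and so is each truncated gradient near every point of $\Omega$.
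\end{remark}

\end{document}
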